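# Absence of a volume law phase in randomly measured two dimensional graph states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the boundary of a square lattice random graph state whose bulk qudits are measured in $X$ with probability $p$ and in $Z$ otherwise. Simulations by Liu, Zhou and Chen indicated a volume law phase above $p_c\approx0.92$–$0.95$. We prove that for every odd prime local dimension and every $p<1$, the entanglement entropy of a boundary interval is subextensive. The threshold for a volume law is therefore exactly $p=1$. For every prime dimension, including qubits, we also prove that a finite unmeasured bulk region is disentangled from distant sites at every $p<1$. The proof combines an Imry–Ma argument with a flux insertion. It also excludes a volume law in a family of one dimensional hybrid circuits.

## I. Introduction

Local measurements can destroy entanglement, and they can also create it among the degrees of freedom left unmeasured. In hybrid circuits, measurements compete with unitary gates and drive a transition between volume law and area law entanglement [1,2]. Related transitions appear when most qudits of a two dimensional shallow circuit are measured [3,4].

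Liu, Zhou and Chen [5] proposed a particularly simple example. They measured each bulk site of a square lattice graph state in $X$ with probability $p$ and in $Z$ otherwise. Their simulations indicated a volume law boundary state for $p>p_c$, with $p_c=0.95$ for qubits and $p_c$ between $0.92$ and $0.93$ for six odd prime dimensions $q\le997$. They also observed unusually fast purification and suggested that the transition might be fragile. Later work extended the numerics to other measurement bases [6] and related such models to classical parity checks [7]. For uniform measurements in the $XZ$ plane, Guo et al. [8] numerically found a volume law only along $X$. The rigorous results of Refs. [9,10] establish long range measurement induced entanglement in other shallow circuits. To our knowledge, the existence of the volume law phase of Ref. [5] has not been settled.

Does this phase survive in the thermodynamic limit? We show that for every odd prime $q$ it does not, at any $p<1$. For all primes, including $q=2$, we show that there is no long range order of the kind detected by local probes and teleportation [4,11]. We do not prove an area law, and the boundary scaling for $q=2$ remains open.

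The proof has two steps. First, the $Z$ measurements act as a random field on a system of linear equations. We adapt the argument of Imry and Ma [12] and Aizenman and Wehr [13] (see also Ref. [14]) to show that every solution agrees locally with a finitely supported one. Bhola et al. [15] numerically studied a related localization of zero modes on diluted bipartite lattices with generic weights. The first step alone does not bound the boundary entropy, and constant rate memories on a line [16] suggest that local healing can coexist with extensive entanglement. The second step twists the edge weights along a slit, in the spirit of the Edwards–Thouless test of boundary sensitivity [17]. This gives $(q-1)\tau\le\tau$ for a quantity $\tau$ that bounds the entropy density.

Section II introduces the model and states the results. Section III treats the bulk, Sec. IV the boundary, and Sec. V hybrid circuits. We conclude in Sec. VI.

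## II. Measurement induced entanglement in the graph state

### A. Review of stabilizer formalism

Let $q$ be prime and $\mathbb F=\mathbb F_q$. Entropies are in units of $\log q$, and ranks are over $\mathbb F$. The graph state with symmetric weighted adjacency matrix $\Gamma$ is stabilized by the operators $X_v\prod_uZ_u^{\Gamma_{uv}}$.

Measure some vertices in $X$ or $Z$, and let $U$ be the unmeasured set. A function $f$ from the vertices to $\mathbb F$ *satisfies the condition at* a measured vertex $v$ if

$$
f_v=0\quad(v\text{ measured in }Z),\qquad(\Gamma f)_v=0\quad(v\text{ measured in }X).\tag{1}
$$

It is a *solution* if it satisfies the condition at every measured vertex.

All our graphs are bipartite. We write $a$ for even vertices and $b$ for odd ones. Likewise, $x$ denotes an *even function*, supported on the even vertices, and $y$ an *odd function*. Every solution is the sum of an even and an odd solution.

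For a finite vertex set $D$ with edge boundary $\partial D$, define the flux

$$
J_{\partial D}(x,y)=\sum_{e=ab\in\partial D}\sigma_e\,x_a\Gamma_ey_b
=\sum_{a\in D}x_a(\Gamma y)_a-\sum_{b\in D}y_b(\Gamma x)_b.\tag{2}
$$

Here $\sigma_e=1$ if $a\in D$ and $\sigma_e=-1$ if $b\in D$. The two expressions agree because edges inside $D$ cancel. The term at a vertex vanishes whenever $x$ and $y$ both satisfy the condition there. We refer to this as *flux conservation*.

**Lemma 1.** *Let $A\subset U$, and let $D$ satisfy $D\cap U=A$. For all measurement outcomes, the entropy $S_A$ is the rank of the bilinear form $J_{\partial D}$ on pairs of even and odd solutions.*

The derivation is in App. A.

### B. Boundary and bulk entanglement

We use the model of Ref. [5]. The square lattice has $L_y$ rows and $L_x$ columns, with periodic rows and even $L_x$. Edge weights are independent and uniform in $\mathbb F^*=\mathbb F\setminus\{0\}$. Each site outside the top row is independently measured in $X$ with probability $p$ and in $Z$ otherwise.

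Let $A$ be an interval of $L_A$ sites in the top row. When the bottom row is also left unmeasured, $S_{\rm top}$ denotes the entropy of the whole top row.

**Theorem 1.** *Let $q$ be an odd prime, $0<p<1$ and $\eta>0$. There are positive constants $c,C,L_0$, depending only on $q,p,\eta$, such that*

$$
\mathbb P(S_A>\eta L_A)\le Ce^{-cL_A}\quad\text{for all }L_x,L_y,A,\tag{3}
$$

$$
\mathbb P(S_{\rm top}>\eta L_x)\le Ce^{-cL_x}\quad\text{for all }L_x\text{ and all }L_y\ge L_0.\tag{4}
$$

In particular, $\mathbb ES_A/L_A\to0$ as $L_A\to\infty$, uniformly in the system size.

At $p=1$, by contrast, $S_{\rm top}=L_x$ for every $L_y\ge2$, and $S_A=L_A$ whenever $L_A\le2L_y\le L_x-L_A$ (App. B). Thus the threshold for a volume law is exactly $p=1$.

For the bulk statement, draw the weights and measurement bases on all of $\mathbb Z^2$, and set $\Lambda_r=[-r,r]^2$. Fix a finite set $Q$. Prepare the graph state on $\Lambda_{r+1}$, measure $\Lambda_r\setminus Q$, and let $S_Q(r)$ be the entropy of $Q$.

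**Theorem 2.** *For every prime $q$, including $q=2$, and every $0<p<1$, almost surely $S_Q(r)=0$ for all sufficiently large $r$.*

Once $Q$ is pure, no operation outside it can entangle it with anything. In particular, two distant unmeasured qudits in a measured bulk are unentangled with probability tending to one.

## III. Absence of long range order in the bulk

### A. Linear networks

We use a setting that also covers the circuits of Sec. V. A *network* is a bipartite graph whose vertices are placed on $\mathbb Z^2$, with at most one vertex of each parity at each point. The positions of adjacent vertices differ by at most one in each coordinate. We identify a region of $\mathbb Z^2$ with the vertices in it.

An *environment* assigns a weight in $\mathbb F$ to each edge and declares each vertex *vacant* or *present*. These two states impose the $Z$ and $X$ conditions of Eq. (1), respectively. We assume:

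* **(H1)** The graph and the law of the environment are invariant under $2\mathbb Z^2$, and the environment has a finite range of dependence.
* **(H2)** Even vertices are vacant independently with probability $\varepsilon\in(0,1)$, independently of the weights and the odd vacancies.

The square lattice model satisfies both, with $\varepsilon=1-p$.

Let $K$ and $K'$ be the spaces of all even and odd solutions on the infinite network. Let $K^0\subset K$ consist of the finitely supported ones. We also need two finite volume spaces:

* $K_r^+$ consists of the even functions on $\Lambda_{r+1}$ that satisfy the conditions in $\Lambda_r$.
* $K_r^-$ consists of the elements of $K$ supported in $\Lambda_r$.

For finite $Q$, the restrictions $K_r^+|_Q$ decrease with $r$. By compactness they equal $K|_Q$ for large $r$. Similarly, $K_r^-|_Q=K^0|_Q$ for large $r$.

### B. Finitely supported solutions

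**Proposition 1.** *Under (H1) and (H2), almost surely $K|_Q=K^0|_Q$ for every finite $Q$.*

*Proof.* Set $G_r=\dim K_r^+-\dim K_r^-$. The space $K_r^-$ is cut out of $K_r^+$ by at most one linear equation per vertex of $\Lambda_{r+1}\setminus\Lambda_r$. Hence

$$
0\le G_r\le16(r+1).\tag{5}
$$

Switch an even vertex $a\in\Lambda_r$ from vacant to present. This raises $\dim K_r^\pm$ by one if the new space contains a function with $x_a\ne0$, and otherwise leaves it unchanged. Since $K_r^-\subset K_r^+$, the resulting change $d_a^r$ of $G_r$ lies in $\{0,1\}$.

Let $d_a$ be the indicator of the following event: with $a$ made present, some element of $K$ is nonzero at $a$, but no element of $K^0$ is. Elements of $K$ restrict to elements of $K_r^+$, and $K_r^-\subset K^0$. Therefore $d_a^r\ge d_a$.

Let $m$ be the average of $\mathbb Ed_a$ over the even vertices in one period. Let $N_r$ be the number of even vertices in $\Lambda_r$, so that $N_r/r^2\to\nu>0$. By (H1) and the ergodic theorem,

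$$
\frac1{N_r}\sum_{a\in\Lambda_r}d_a\longrightarrow m\quad\text{in probability}.\tag{6}
$$

Fix $\kappa>0$ and take $r$ large. For $0\le s\le\kappa/r$, let $\mathbb P_s$ be the law in which the even vertices of $\Lambda_r$ have vacancy probability $\varepsilon-s$. Its likelihood ratio with respect to $\mathbb P$ has second moment

$$
\Big(1+\frac{s^2}{\varepsilon(1-\varepsilon)}\Big)^{N_r}\le\exp\frac{9\kappa^2}{\varepsilon(1-\varepsilon)}.
$$

By Cauchy–Schwarz, Eq. (6) also holds under $\mathbb P_s$, uniformly in $s$. Differentiating the product measure gives

$$
\frac{d}{ds}\mathbb E_sG_r=\sum_{a\in\Lambda_r}\mathbb E_sd_a^r\ge\big(m-o(1)\big)N_r.
$$

Integrate from $0$ to $\kappa/r$, use Eq. (5), and let $r\to\infty$. The result is $\kappa\nu m\le16$. Since $\kappa$ is arbitrary, $m=0$.

Thus almost surely $d_a=0$ for all $a$. By (H2), this holds simultaneously in every environment obtained by making finitely many even vertices vacant.

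List the even vertices of $Q$ as $a_1,\dots,a_k$. The dimension of $K|_Q$ is the number of indices $j$ for which some element of $K$ vanishes at $a_1,\dots,a_{j-1}$ but not at $a_j$. The same count applies to $K^0$. If $a_j$ is vacant, it contributes to neither count. If it is present, use $d_{a_j}=0$ in the environment with $a_1,\dots,a_{j-1}$ made vacant. Then $j$ contributes to both counts or to neither. The dimensions agree, and $K^0\subset K$ gives the claim. ∎

### C. Proof of Theorem 2

For even functions, leaving $Q$ unmeasured is equivalent to making its even sites present and its odd sites vacant. This pattern has positive probability and is independent of the remaining environment. Proposition 1 therefore holds almost surely for the modified environment.

It follows that for large $r$, every even solution $x$ of the finite problem agrees, on $Q$ and its neighbors, with an even solution $x^0$ supported in $\Lambda_{r-1}$. For every odd solution $y$, flux conservation on $\Lambda_r\setminus Q$ gives

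$$
J_{\partial Q}(x,y)=J_{\partial Q}(x^0,y)=J_{\partial\Lambda_r}(x^0,y)=0.
$$

Lemma 1 yields $S_Q(r)=0$. ∎

## IV. Random qudit graph state

### A. Flux through a slit

For an interval $I$ of columns, let $\Sigma(I,t)$ be the set of edges joining $I\times\{t\}$ to row $t+1$. Define

$$
J_{\Sigma(I,t)}(x,y)=\sum_{e=ab\in\Sigma(I,t)}\sigma_e\,x_a\Gamma_ey_b,
$$

where now $\sigma_e=1$ if the even endpoint is the lower one, and $\sigma_e=-1$ otherwise. Write $\Sigma_k=\Sigma([1,k],0)$.

For even $k,h\ge2$, let $R_{k,h}$ be the rank of $J_{\Sigma_k}$ on functions that satisfy the conditions in the box $[1-h,k+h]\times[-h,h]$. This is a local random variable of size $O(k)$. By compactness, it decreases as $h\to\infty$ to the rank $R_k$ of $J_{\Sigma_k}$ on $K\times K'$. Set

$$
\tau=\inf_{k\text{ even}}\frac{\mathbb ER_k}{k}=\inf_{k,h\text{ even}}\frac{\mathbb ER_{k,h}}{k}.\tag{7}
$$

**Lemma 2.** *Let $\mathcal X$ and $\mathcal Y$ be spaces of even and odd functions that satisfy the conditions throughout the rectangle $I\times[t-2h-1,t]$. On $\mathcal X\times\mathcal Y$,*

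$$
\operatorname{rank}J_{\Sigma(I,t)}\le\sum_{j=1}^NR^{(j)}+C_0(h+k),\qquad N\le|I|/k.\tag{8}
$$

*Here $C_0$ is an absolute constant. The $R^{(j)}$ are deterministic translates of $R_{k,h}$ by vectors in $2\mathbb Z^2$, spaced $k$ apart along one row, with their boxes inside the rectangle.*

*Proof.* Let $t'$ be the even member of $\{t-h-1,t-h\}$. Flux conservation on $I\times[t'+1,t]$ expresses $J_{\Sigma(I,t)}$ as $J_{\Sigma(I,t')}$ plus the contributions of $O(h)$ edges at the two sides.

Apart from $O(h+k)$ edges near its ends, $\Sigma(I,t')$ splits into translates of $\Sigma_k$ by vectors in $2\mathbb Z^2$ whose boxes lie in the rectangle. The $j$th translate contributes a form of rank at most $R^{(j)}$. Each remaining edge contributes a form of rank at most one. Subadditivity of rank gives Eq. (8). ∎

### B. Twisting the weights

Fix $n$. For $\lambda\in\mathbb F^*$, define the twisted weights

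$$
\Gamma_e^\lambda=\lambda^{\sigma_e}\Gamma_e\quad(e\in\Sigma_n),\qquad\Gamma_e^\lambda=\Gamma_e\quad(e\notin\Sigma_n).
$$

This inserts opposite Aharonov–Bohm fluxes at the two ends of the slit. Our last assumption is:

* **(H3)** Every such twist preserves the law of the environment.

It holds for independent uniform weights in $\mathbb F^*$.

**Proposition 2.** *Under (H1)–(H3), $\tau=0$ for every $q\ge3$.*

*Proof.* Let $n$ be even. Denote the solution spaces for $\Gamma^\lambda$ by $K_\lambda$, $K_\lambda^0$ and $K_\lambda'$. Let $R_n^\lambda$ be the rank of the flux through $\Sigma_n$, computed with $\Gamma^\lambda$, on $K_\lambda\times K_\lambda'$. By (H3) and Eq. (7),

$$
\mathbb ER_n^\lambda=\mathbb ER_n\ge\tau n.\tag{9}
$$

By (H3) and Proposition 1, this rank is almost surely attained already on $K_\lambda^0\times K_\lambda'$.

Take $x\in K_\lambda^0$ and $y\in K_\mu'$, where $\mu\in\mathbb F^*$ may differ from $\lambda$. Define $\tilde x=x$ and $\tilde y=y$ on rows $t\le0$, and

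$$
\tilde x=\lambda^{-1}x,\qquad\tilde y=\mu y\qquad\text{on rows }t\ge1.
$$

Every edge from $[1,n]\times\{0\}$ to row $1$ belongs to $\Sigma_n$. Hence, at vertices in columns $1,\dots,n$ and rows $t\le0$,

$$
\Gamma\tilde x=\Gamma^\lambda x,\qquad\Gamma\tilde y=\Gamma^\mu y.
$$

So $\tilde x$ and $\tilde y$ satisfy the *untwisted* conditions there, whatever $\lambda$ and $\mu$ are.

Let $J_\pm$ be the sum of $x_a\Gamma_ey_b$ over the edges of $\Sigma_n$ with $\sigma_e=\pm1$. Then

$$
J_{\Sigma_n}(\tilde x,\tilde y)=\mu J_+-\lambda^{-1}J_-.\tag{10}
$$

If $\lambda=\mu$, this is the flux of $(x,y)$ computed with $\Gamma^\lambda$.

Suppose that $\lambda\ne\mu$. Every term in the sums

$$
\sum_by_b(\Gamma^\lambda x)_b\qquad\text{and}\qquad\sum_ax_a(\Gamma^\mu y)_a
$$

vanishes by Eq. (1). Since $x$ has finite support, both can be expanded as finite sums over edges. On subtracting them, only the slit remains:

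$$
0=(\lambda-\mu)J_++(\lambda^{-1}-\mu^{-1})J_-
=\frac{\lambda-\mu}{\mu}\big(\mu J_+-\lambda^{-1}J_-\big).
$$

Thus Eq. (10) vanishes. Solutions with different twists are orthogonal for the flux form.

For each $\lambda$, choose $R_n^\lambda$ elements of $K_\lambda^0$ and as many of $K_\lambda'$ whose flux matrix is invertible. Let $\mathcal X$ and $\mathcal Y$ be spanned by all the corresponding $\tilde x$ and $\tilde y$. Their flux matrix is block diagonal, so $J_{\Sigma_n}$ has rank at least $\sum_\lambda R_n^\lambda$ on $\mathcal X\times\mathcal Y$.

Lemma 2 applies to these spaces in the untwisted environment. Taking expectations and using Eq. (9),

$$
(q-1)\tau n\le\frac nk\,\mathbb ER_{k,h}+C_0(h+k).
$$

Divide by $n$, let $n\to\infty$, and take the infimum over $k$ and $h$. This gives $(q-1)\tau\le\tau$. Since $\tau$ is finite and $q\ge3$, we conclude that $\tau=0$. ∎

### C. Proof of Theorem 1

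By Proposition 2, we can fix $k$ and $h$ with $\mathbb ER_{k,h}\le\eta k/2$.

If $L_y<2h+4$, apply Lemma 1 with $D$ consisting of the full columns of $A$. This gives $S_A\le2L_y=O(h)$.

Otherwise take $D=A$. Its edge boundary consists of $\Sigma(A,L_y-1)$ and at most two horizontal edges. Discard at most two columns, so that the rectangle in Lemma 2 and its neighbors do not wrap around the cylinder. Its environment then has the same law as in the plane, and Lemma 2 gives

$$
S_A\le\sum_{j=1}^NR^{(j)}+O(h+k),\qquad N\le L_A/k.\tag{11}
$$

The $R^{(j)}$ are bounded, and each has mean at most $\eta k/2$. They split into a bounded number of subfamilies, each consisting of independent variables. Hoeffding's inequality, applied to each subfamily, shows that their sum exceeds $3\eta L_A/4$ with probability exponentially small in $L_A$. The error terms are at most $\eta L_A/4$ once $L_A$ is large, and smaller $L_A$ are absorbed into $C$. This proves Eq. (3).

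For $S_{\rm top}$, take $D$ to be the whole top row. If $L_y\ge L_0=2h+4$, the same argument gives Eq. (11) with $L_x$ in place of $L_A$. This proves Eq. (4). ∎

## V. Hybrid circuit generated by random linear gates

Consider a ring with an even number of qudits, initially in $|0\cdots0\rangle$. Apply a brickwork circuit of two-qudit gates $|u\rangle\mapsto|gu\rangle$, with independent uniform $g\in GL_2(\mathbb F)$. These are the qudit analogues of random CNOT gates. After each layer, measure each qudit in $X$ with probability $p_X$, and then independently in $Z$ with probability $p_Z$.

**Theorem 3.** *For every odd prime $q$, $0<p_Z<1$ and $0\le p_X\le1$, Eq. (3) holds for every interval $A$, uniformly in the ring size and the number of layers.*

*Proof.* Up to a Pauli operator, the state is always $\sum_{u\in V}|u\rangle$ for some subspace $V$. A layer of gates transforms $V$ linearly. An $X$ measurement at $i$ adds the $i$th unit vector to $V$. A $Z$ measurement intersects $V$ with $\{u_i=0\}$.

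At each spacetime point $(i,t)$, place an even vertex with variable $x_{i,t}$ and an odd vertex with equation

$$
x_{i,t}-(g_tx_{\cdot,t-1})_i=0,
$$

where $g_t$ is the $t$th layer of gates. The even vertex is vacant if the qudit is measured in $Z$. The odd vertex is vacant if it is measured in $X$.

The planar version of this network satisfies (H1) and (H2). A twist multiplies complete columns of some gate matrices by $\lambda$, so (H3) holds too. Hence $\tau=0$.

Single-qudit Pauli measurements cannot increase the entropy of a pure stabilizer state, so we may omit those following the final layer $T$. Make all vertices in row $0$ vacant. Then $V$ is the set of final rows of even solutions.

A linear functional vanishes on the kernel of a matrix exactly when it is a combination of the rows. Thus $V^\perp$ consists of the vectors $((\Gamma y)_{i,T})_i$, where $y$ satisfies all conditions except those at the even vertices of row $T$.

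The stabilizers are $X^u$ for $u\in V$ and $Z^z$ for $z\in V^\perp$. By App. A, $S_A$ is the rank of $\sum_{i\in A}u_iz_i$. By Eq. (2), this form is $J_{\partial D}$ for $D=A\times\{T\}$.

If $T<2h+4$, flux conservation extends $D$ down to row $0$ and gives $S_A=O(h)$. Otherwise $\partial D$ differs from $\Sigma(A,T-1)$ by $O(1)$ edges, and Lemma 2 gives Eq. (11). The concentration argument of Sec. IV C finishes the proof. ∎

## VI. Discussion and Conclusion

For every odd prime $q$, an arbitrarily small density of $Z$ measurements removes the volume law of the randomly measured graph state. The extensive entropy reported for these qudits at $p<1$ in Ref. [5] is therefore a finite size effect. For qubits, we have proved the absence of bulk long range order at every $p<1$.

There is a heuristic reason why simulations see a transition. In a box of side $r$, the imbalance between even and odd vacancies is of order $r\sqrt{1-p}$, while the boundary carries of order $r$ channels. This is the marginal case of the Imry–Ma argument. In the random field Ising model it produces a correlation length exponential in an inverse power of the disorder [18]. We expect a similarly long crossover here, but our proof gives no useful estimate of it.

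Our argument needs the solutions to split into even and odd parts. Measurements in $Y$ and general Clifford gates destroy this splitting. The results thus do not conflict with the $Y/Z$ transition of Ref. [6], the random Clifford transition of Ref. [5], or Refs. [9,10].

Two questions remain. We have not shown that the subextensive entropy obeys an area law, so transitions between different subextensive behaviors are not excluded. The twist is also trivial over $\mathbb F_2$, so extending Theorem 1 to qubits requires another idea.

## Appendix A: Entanglement entropy as a flux rank

Modulo phases, the stabilizer group of a pure state on $U$ is a Lagrangian subspace $\mathcal L\subset\mathbb F^{2|U|}$. Let $\mathcal L_A$ consist of its elements supported in $A$, and let $\pi_A$ denote restriction to $A$. The standard entropy formula [19; 5, App. A] is

$$
S_A=|A|-\dim\mathcal L_A.
$$

A vector supported in $A$ commutes with $\pi_A\mathcal L$ exactly when it lies in $\mathcal L_A$. Hence $\dim\pi_A\mathcal L=2|A|-\dim\mathcal L_A$, and the commutation form on $\pi_A\mathcal L$ has radical $\mathcal L_A$. Its rank is therefore $2S_A$.

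The stabilizers of the graph state are $X^fZ^{\Gamma f}$, up to phases. Such an operator commutes with all the measurements exactly when $f$ is a solution. After the measurements, the stabilizer group is generated by these operators and the measured ones. Restricting them to $U$ gives $\mathcal L$, independently of the outcomes.

For solutions $f=x+y$ and $f'=x'+y'$, the commutation form on $A$ is

$$
\sum_{v\in A}\big[f_v(\Gamma f')_v-f_v'(\Gamma f)_v\big].
$$

The summand vanishes at measured vertices, so $A$ can be replaced by $D$. By Eq. (2), the form equals $J_{\partial D}(x,y')-J_{\partial D}(x',y)$. Its rank is twice that of $J_{\partial D}$, which proves Lemma 1.

## Appendix B: The point $p=1$

Since all weights are nonzero, the equations $\Gamma f=0$ on one row determine either neighboring row from the other two.

With both boundaries unmeasured, a solution is specified by arbitrary values on rows $1$ and $2$. The flux between these rows is nondegenerate and has rank $L_x$. Hence $S_{\rm top}=L_x$.

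With only the top row unmeasured, set $f=0$ on an auxiliary row $0$. Add a row $L_y+1$, joined to the top row by unit weights, and define $f$ there by imposing $\Gamma f=0$ on the top row. The stabilizer associated with $f$ is supported in $A$ exactly when rows $L_y$ and $L_y+1$ are supported in the columns of $A$.

In that case, propagating downward confines $f$ to within $L_y-1$ columns of $A$. If $L_A+2L_y\le L_x$, at least two adjacent columns are empty, and we may unroll the cylinder. If $f\ne0$, then row $1$ is nonzero, and both extreme points of its support move outward by one column per row. Row $L_y+1$ then spans at least $2L_y+1$ columns, which is impossible when $L_A\le2L_y$. Thus $\mathcal L_A=0$ and $S_A=L_A$.
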